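\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath}
\usepackage[unicode]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ka}{\mathfrak{a}}
\newcommand{\kp}{\mathfrak{p}}
\newcommand{\kq}{\mathfrak{q}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\rd}{\mathrm{rd}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\codim}{codim}

\title[Descent of exceptional zeros]{Descent of exceptional zeros and Siegel-type zero-free regions in varying rank and field}
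\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Thorner proved that $|L(\sigma,\pi\times\pi')|\geq c\,\fC_\pi^{-\varepsilon}$ for $\sigma\geq 1-c\,\fC_\pi^{-\varepsilon}$, where $c$ depends ineffectively on the rank of $\pi$, on the number field, and on $\pi'$. We show that one ineffective constant serves all ranks, all solvable extensions of a fixed field (normal or not), and all $\pi'$ obtained from a fixed representation by solvable base change, twisting, and induction. In the zero-free region, the conductor is replaced by the root conductor. For example, if $F$ has degree $d$ and solvable normal closure over $\Q$, then every unitary cuspidal $\pi$ on $\GL(n)$ over $F$ satisfies
\[
L(\sigma,\pi)\neq0,\qquad \sigma\geq 1-c(\varepsilon)\,d^{-13/4}\,\fC_\pi^{-\varepsilon n/d}.
\]
The main step is an analogue for Rankin--Selberg $L$-functions of Stark's descent of exceptional zeros.
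\end{abstract}

\maketitle

\section{Introduction and main results}

We prove Siegel-type bounds for standard and Rankin--Selberg $L$-functions in which the rank, the ground field, and the second factor vary together. Thorner's theorem \cite[Theorem~1.2]{Thorner} requires all three to be fixed. Our approach is to carry an exceptional zero down to a fixed field, with control of the rank and the root conductor, and to compare zeros there.

For a number field $F$, write $\fF_n(F)$ for the set of unitary cuspidal automorphic representations of $\GL_n(\mathbb{A}_F)$, and put $\fF(F)=\bigcup_n\fF_n(F)$. Let $D_F$ be the absolute discriminant of $F$, and $\fC_\pi$ the analytic conductor \eqref{eqn:AC} of $\pi\in\fF_n(F)$. The root discriminant and the root conductor are
\[
\rd_F=D_F^{1/[F:\Q]},\qquad R_\pi=\fC_\pi^{1/(n[F:\Q])}\geq 3\,\rd_F.
\]
A finite extension is \emph{solvable} if its normal closure has solvable Galois group. It is a \emph{tower} if it is a succession of cyclic extensions of prime degree. A non-normal cubic extension is solvable but is not a tower.

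\subsection{Standard $L$-functions}

When $\pi$ is self-dual and $n\geq4$, a real zero of $L(s,\pi)$ very near $1$ has not been excluded in general (see \cite{HR} and \cite[Section~1.1]{Thorner}). Brumley \cite{Brumley} bounded its distance from $1$ below by a fixed negative power of $\fC_\pi$. Harcos and Thorner \cite{HT1,HT2} obtained bounds of Siegel and Tatuzawa type for the character twists of a given $\pi$. Thorner \cite[Theorem~1.1]{Thorner} then proved that
\begin{equation}
\label{eqn:Th1}
|L(\sigma,\pi)|\geq c\,\fC_\pi^{-\varepsilon}\quad\text{for}\quad\sigma\geq1-c\,\fC_\pi^{-\varepsilon},\qquad c=c(n,F,\varepsilon)>0.
\end{equation}
Because $c$ is ineffective, \eqref{eqn:Th1} gives no information when $F$ varies.

For Dedekind zeta functions, variation of the field is the subject of the work of Brauer \cite{Brauer}, Heilbronn \cite{Heilbronn}, Stark \cite{Stark}, and V.~K.~Murty \cite{Murty}, who treated solvable extensions. Much stronger results for $n=1$ were announced in 2026 \cite{Banks,Liu,OpenAI}. They do not cover cusp forms of higher rank, and we do not use them.

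\begin{theorem}
\label{thm:standard}
Fix a number field $F_0$ and $0<\varepsilon\leq1$. There is an ineffective constant $c=c(F_0,\varepsilon)>0$ with the following property. For every solvable extension $F/F_0$, every $n\geq1$, and every $\pi\in\fF_n(F)$, we have
\[
|L(\sigma,\pi)|\geq c^{\,n^2[F:\Q]}\,\fC_\pi^{-\varepsilon n}\qquad\text{for}\qquad \sigma\geq1-c\,[F:F_0]^{-13/4}\,\fC_\pi^{-\varepsilon n/[F:\Q]}.
\]
\end{theorem}

Taking $F=F_0$ and replacing $\varepsilon$ by $\varepsilon/n$ gives \eqref{eqn:Th1}. Taking $F_0=\Q$ gives a constant that depends on $\varepsilon$ alone and covers, for instance, all abelian fields and all fields of degree at most $4$.

\subsection{Rankin--Selberg $L$-functions}

The main theorem of \cite{Thorner} extends \eqref{eqn:Th1} to $L(\sigma,\pi\times\pi')$, with $c=c(n,F,\pi',\varepsilon)$. We let $\pi'$ move in the following class.

Given a finite extension $E/F$, say that $\Theta\in\fF(E)$ \emph{lies over} $\pi'\in\fF(F)$ if $\Theta$ is a constituent of a weak base change of $\pi'$. Here a weak base change is an isobaric sum of members of $\fF(E)$ whose Satake parameters at almost all $\mathfrak{P}\mid\kp$ are the $f(\mathfrak{P}/\kp)$-th powers of those of $\pi'$ at $\kp$.

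\begin{definition}
Let $F_0\subseteq F\subseteq E$, with $E/F_0$ solvable. We say that $\pi'\in\fF_{n'}(F)$ \emph{meets} $\pi_0\in\fF_{n_0}(F_0)$ \emph{over} $E$ if there are $\Theta\in\fF(E)$ and $\chi\in\fF_1(E)$ such that $\Theta$ lies over $\pi'$ and $\Theta\otimes\chi$ lies over $\pi_0$.
\end{definition}

The basic examples are:
\begin{enumerate}
\item[(i)] $E=F=F_0$ and $\pi'=\pi_0$. This is the setting of \cite{Thorner}.
\item[(ii)] $E=F$, and $\pi'$ lies over $\pi_0$.
\item[(iii)] $E/F$ is a tower, and $\pi'$ is automorphically induced from any character twist of a representation over $E$ that lies over $\pi_0$.
\end{enumerate}
In all three examples,
\begin{equation}
\label{eqn:examples}
[E:F]\leq n',\qquad \rd_E\leq R_{\pi'};
\end{equation}
in (iii) this holds because induction preserves the $L$-function and its arithmetic conductor. The definition also covers every cuspidal $\pi'$ of the form $\pi_0\boxtimes\varrho$, where $\varrho$ is an Artin representation with solvable image and $E$ is the field it cuts out.

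For $\pi\in\fF_n(F)$ and $\pi'\in\fF_{n'}(F)$, put
\[
\cL(\pi,\pi')=(n+n')^2[F:\Q]\log(R_\pi R_{\pi'}).
\]
If $\pi'$ meets $\pi_0$ over $E$, put also
\begin{equation}
\label{eqn:Delta}
R=R_\pi R_{\pi'}\rd_E,\qquad \Delta=n'^{-2}\,[E:F_0]^{-13/4}\,R^{-\varepsilon(1+n/n')^2}.
\end{equation}

\begin{theorem}
\label{thm:main}
Fix $\pi_0\in\fF(F_0)$ and $0<\varepsilon\leq1$. There is an ineffective constant $c=c(\pi_0,\varepsilon)>0$ with the following property. Let $\pi'\in\fF_{n'}(F)$ meet $\pi_0$ over $E$, let $n\geq1$, and let $\pi\in\fF_n(F)$ be arbitrary. Then
\[
|L(\sigma,\pi\times\pi')|\geq c\,\Delta\exp\Big(-\frac{c_1\cL(\pi,\pi')}{\log\log(R_\pi R_{\pi'})}\Big)\qquad\text{for}\qquad\sigma\geq1-c\,\Delta,
\]
where $c_1$ is absolute.
\end{theorem}

Example (i) with $n$ fixed recovers \cite[Theorem~1.2]{Thorner}. Non-real $s$ are reached by replacing $\pi$ with $\pi[it]=\pi\otimes|\cdot|^{it}$. The ineffectivity comes from a single real number, which is the same for all $E$, $F$, $\pi$, and $\pi'$ (Proposition~\ref{prop:nonvanish}).

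Theorem~\ref{thm:main} rests on the following effective descent theorem.

\begin{theorem}
\label{thm:descent}
There are absolute constants $c_2>0$ and $c_3\geq1$ with the following property. Let $\pi'\in\fF_{n'}(F)$ meet $\pi_0\in\fF_{n_0}(F_0)$ over $E$, let $\pi\in\fF_n(F)$, and put
\[
\cL_0=(1+n/n')^2n_0^2[F_0:\Q]\log(RR_{\pi_0}).
\]
Suppose that $L(s,\pi\times\pi')$ has a real zero
\begin{equation}
\label{eqn:exceptional}
\beta>1-\frac{c_2}{n'^2[E:F_0]^{13/4}\cL_0}.
\end{equation}
Then $n'$ divides $nn_0$, and there is $\tau\in\fF_{nn_0/n'}(F_0)$ such that $L(\beta,\tau\times\pi_0)=0$ and $\cL(\tau,\pi_0)\leq c_3\cL_0$.
\end{theorem}

No descent or induction of $\pi$ along a non-normal extension is assumed.

\subsection{The limits of the approach}

The statement one would most like is the bound $|L(1,\pi\times\pi')|\gg_{n,n',[F:\Q],\varepsilon}(\fC_\pi\fC_{\pi'})^{-\varepsilon}$ for all pairs. We do not prove it. Our constant still depends on $\pi_0$ and its field, so we cannot treat all pairs over $\Q$, or standard $L$-functions over all quintic fields.

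A toy model shows the difficulty. The negative logarithmic derivatives of the entries of
\[
\begin{pmatrix}(s-1)^{-1}&s-\beta\\ s-\beta&(s-1)^{-1}\end{pmatrix}
\qquad\text{form the matrix}\qquad
\int_1^\infty\begin{pmatrix}1&-x^{\beta-1}\\-x^{\beta-1}&1\end{pmatrix}x^{-s}\,dx,
\]
and the matrix under the integral is positive semidefinite for every $\beta<1$. An orthogonal sum of such blocks has the poles and the positivity of a family of Rankin--Selberg $L$-functions, yet its zeros may tend to $1$ at any speed. So these properties alone should not be expected to compare two unrelated pairs.

\subsection*{Notation}

Implied constants and the constants $c_1,c_2,\ldots$ are positive, absolute, and effectively computable unless we say otherwise. The rank of $\pi$ is $n_\pi$. An $L$-function means its finite part, its zeros include the trivial ones, and zeros are counted with multiplicity. At a pole we put $|L|=\infty$.

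\section{Strategy for Theorem~\ref{thm:main}}

\subsection{Lower bounds for power sums}

We need only one inequality. It is an averaged form of the Fej\'er kernel argument of Lagarias, Montgomery, and Odlyzko \cite[Section~4]{LMO}.

\begin{lemma}
\label{lem:Fejer}
Let $J\geq1$ be an integer and $w_k=1-k/(J+1)$. Let $r>0$, let $(z_i)$ be complex numbers with $|z_i|\leq r$ and $\sum_i|z_i|\leq S$, and put $s_k=\sum_iz_i^k$. Then
\begin{equation}
\label{eqn:F1}
\sum_{k=1}^Jw_kr^{-k}\re s_k\geq-\frac Sr.
\end{equation}
If also $|z_1|=r$, then
\begin{equation}
\label{eqn:F2}
\sum_{k=1}^Jw_kr^{-k}|s_k|\geq\frac J2-\frac Sr.
\end{equation}
\end{lemma}

\begin{proof}
Let $f(z)=\re\sum_{k=1}^Jw_kz^k$. The harmonic function $\frac12+f$ is nonnegative on the unit circle, where it is half of Fej\'er's kernel. Harnack's inequality gives $f(z)\geq-|z|$ for $|z|\leq1$. Summing this over $z=z_i/r$ proves \eqref{eqn:F1}. The left side of \eqref{eqn:F2} is at least $\sum_if(z_i/z_1)$, and $f(1)=J/2$.
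\end{proof}

\subsection{The strategy}

\subsubsection*{Step 1 (Section~\ref{sec:repulsion})}
A zero of $L(s,\pi_1\times\pi')$ near $1$ repels the zeros of $L(s,\pi_2\times\pi')$. This is Thorner's discovery \cite{Thorner}, and we follow his idea of combining power sums with the Cauchy--Schwarz inequality for the coefficients of $\pi_1\boxplus\widetilde\pi'$. Lemma~\ref{lem:Fejer} gives a short proof with absolute constants, which we need because the ranks and fields are unbounded.

\subsubsection*{Step 2 (Section~\ref{sec:towers})}
Base change in arbitrary rank is available along towers. The normal closure of $E/F_0$ is a tower, but its degree can be exponential in $[E:F_0]$. We embed $E$ instead in a tower $M/F_0$ whose degree and root discriminant are polynomial in those of $E$.

\subsubsection*{Step 3 (Sections~\ref{sec:cyclic} and~\ref{sec:descent})}
We move the pair $(\pi,\pi')$ and its zero up from $F$ to $M$, and then down to $F_0$. By Step~1, each member of an exceptional pair determines the other, so both have the same stabilizer in each Galois group. The ratio of their ranks therefore never changes. Without this, descent could multiply the rank by $[M:F_0]$.

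\subsubsection*{Step 4 (Sections~\ref{sec:nonvanish} and~\ref{sec:finish})}
Over $F_0$ the second factor is always $\pi_0$, and Step~1 leaves at most one bad zero. The lower bound then follows from the Hadamard factorization.

\subsubsection*{What is new}
Heilbronn, Stark, and Murty \cite{Heilbronn,Murty,Stark} move an exceptional zero to a small field by means of Artin $L$-functions. Steps~2 and~3 replace that formalism, which is not available for general cusp forms over non-normal extensions.

\section{Applications}

\subsection{Bounds uniform in both factors}

\begin{corollary}
Fix $\pi_0$, $m\geq1$, and $\varepsilon>0$. There is an ineffective constant $c=c(\pi_0,m,\varepsilon)>0$ such that, for all $(F,\pi')$ as in examples {\rm(i)--(iii)} and all $\pi\in\fF_n(F)$ with $n\leq m$,
\[
L(\sigma,\pi\times\pi')\neq0,\qquad\sigma\geq1-c\,(\fC_\pi\fC_{\pi'})^{-\varepsilon}.
\]
If also $n'[F:\Q]\leq m$, then $|L(\sigma,\pi\times\pi')|\geq c\,(\fC_\pi\fC_{\pi'})^{-\varepsilon}$ in the same range.
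\end{corollary}

\begin{proof}
By \eqref{eqn:examples}, we have $R\leq(\fC_\pi\fC_{\pi'})^2$, and both $n'$ and $[E:F_0]$ are at most $n'[F:\Q]\leq\log\fC_{\pi'}$. Apply Theorem~\ref{thm:main} with a smaller $\varepsilon$.
\end{proof}

When $[F:F_0]$ is large, a small exponent is reached effectively, with no dependence on $F_0$ or $\pi_0$.

\begin{theorem}
Let $F/F_0$ be a solvable extension of degree $d$, and let $\pi'\in\fF_{n'}(F)$ lie over some $\pi_0\in\fF_{n'}(F_0)$. Then every $\pi\in\fF_n(F)$ satisfies
\[
L(\sigma,\pi\times\pi')\neq0,\qquad\sigma\geq1-d^{-13/4}(\fC_\pi\fC_{\pi'})^{-c_4(n+n')^2/d}.
\]
\end{theorem}

\begin{proof}
Take $E=F$. By \eqref{eqn:hR} and \eqref{eqn:hclose}, $\log R_{\pi_0}\ll\log R_{\pi'}$. Hence
\[
n'^2\leq\cL_0\ll(n+n')^2d^{-1}\log(\fC_\pi\fC_{\pi'}).
\]
A real zero $\beta$ either fails \eqref{eqn:exceptional}, or satisfies $1-\beta\geq e^{-O(\cL_0)}$ by Theorem~\ref{thm:descent} and Corollary~\ref{cor:three}(b). In both cases $1-\beta\geq d^{-13/4}e^{-O(\cL_0)}$.
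\end{proof}

\subsection{Brauer--Siegel type theorems}

The next result lets the field vary in \cite[Theorem~3.3]{Thorner}. Its growth condition corresponds to the classical condition $[F:\Q]=o(\log D_F)$.

\begin{theorem}
Fix $n$ and $\pi_0\in\fF(F_0)$. Let $F_j/F_0$ be solvable extensions, let $\pi_j'\in\fF(F_j)$ lie over $\pi_0$, and let $\pi_j\in\fF_n(F_j)$. If each $L(s,\pi_j\times\pi_j')$ is entire and $R_{\pi_j}\to\infty$, then
\[
\lim_{j\to\infty}\frac{\log|L(1,\pi_j\times\pi_j')|}{\log\fC_{\pi_j}}=0.
\]
\end{theorem}

\begin{proof}
Here constants may depend on $n$ and $\pi_0$. By \eqref{eqn:hR} and \eqref{eqn:hclose}, $\log R_{\pi_j'}\ll\log R_{\pi_j}$. Therefore $\cL(\pi_j,\pi_j')\ll\log\fC_{\pi_j}$ and $\log(1/\Delta)\ll\varepsilon\log R_{\pi_j}+[F_j:\Q]$. Theorem~\ref{thm:main}, with $\varepsilon$ arbitrarily small, shows that the lower limit is at least $0$. The last assertion of Lemma~\ref{lem:lower} shows that the upper limit is at most $0$.
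\end{proof}

\section{Properties of \texorpdfstring{$L$}{L}-functions}

The standard facts in this section are collected, with references, in \cite[Section~2]{HT2} and \cite[Section~4]{Thorner}.

\subsection{Conductors}

Let $\pi\in\fF_n(F)$ have conductor $\kq_\pi$ and archimedean factors $\prod_j\Gamma_{F_v}(s+\mu_{v,j})$. As in \cite{HT2}, we put
\begin{equation}
\label{eqn:AC}
\fC_\pi=D_F^n\,\N\kq_\pi\prod_{v\mid\infty}\prod_{j=1}^n(3+|\mu_{v,j}|)^{[F_v:\R]},
\end{equation}
and we define $\fC_{\pi\times\pi'}$ in the same way. The normalization in \cite{Thorner} differs by a factor $e^{O(n[F:\Q])}$.

A variant behaves better under base change. For $v\mid\infty$, the Langlands parameter of $\pi_v$ restricts on $\mathbb{C}^\times$ to a sum of characters $z\mapsto(z/|z|)^{k_{v,j}}|z|^{2\nu_{v,j}}$ with $|\re\nu_{v,j}|<\frac12$. Put
\[
h(\pi)=\frac1{n[F:\Q]}\Big(\log\N\kq_\pi+\sum_{v\mid\infty}[F_v:\R]\sum_{j=1}^n\log(3+|k_{v,j}|+|\nu_{v,j}|)\Big).
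\]
Since $\mu_{v,j}=\nu_{v,j}+|k_{v,j}|/2+O(1)$, we have
\begin{equation}
\label{eqn:hR}
\log R_\pi\asymp h(\pi)+\log\rd_F.
\end{equation}
The pairs $(k,\nu)$ add under tensor products, and $\kq_{\pi\times\pi'}$ divides $\kq_\pi^{n'}\kq_{\pi'}^n$ by \cite{BH}. Hence
\begin{equation}
\label{eqn:BH}
\log\fC_{\pi\times\pi'}\ll nn'[F:\Q]\log(R_\pi R_{\pi'}).
\end{equation}

At a finite place, let $(V,N)$ be the Weil--Deligne parameter of $\pi_v$. Let $I$ be the inertia group and $W^u$ the upper ramification groups. The exponent of the conductor is
\begin{equation}
\label{eqn:artin}
a(V)=\codim(\ker N)^I+\int_0^\infty\codim V^{W^u}\,du.
\end{equation}

\begin{lemma}
\label{lem:twist}
For $\chi\in\fF_1(F)$, we have $h(\pi\otimes\chi)\leq h(\pi)+h(\chi)$ and $h(\chi)\leq h(\pi)+h(\pi\otimes\chi)$.
\end{lemma}

\begin{proof}
At the archimedean places both bounds follow from the triangle inequality. At a finite place the first follows from \cite{BH}. If $\chi_v$ is nontrivial on a subgroup $U$, then $V^U$ and $(V\otimes\chi_v)^U$ intersect trivially, so their codimensions sum to at least $n$. Taking $U=I$ and $U=W^u$ in \eqref{eqn:artin} gives $n\,a(\chi_v)\leq a(V)+a(V\otimes\chi_v)$.
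\end{proof}

\subsection{Rankin--Selberg \texorpdfstring{$L$}{L}-functions}

The function $L(s,\pi\times\pi')$ is entire unless $\pi[iu]=\widetilde\pi'$ for some real $u$. In that case its only singularity is a simple pole at $1+iu$. All its zeros have real part less than $1$, and it has the same real zeros as $L(s,\widetilde\pi\times\widetilde\pi')$. For $\re s>1$ we have an absolutely convergent series
\begin{equation}
\label{eqn:coeff}
-\frac{L'}{L}(s,\pi\times\pi')=\sum_{\ka}\frac{\Lambda_{\pi\times\pi'}(\ka)}{\N\ka^s},\qquad|\Lambda_{\pi\times\pi'}(\kp^k)|\leq nn'\,\N\kp^k\log\N\kp,
\end{equation}
supported on prime powers.

We extend this notation to isobaric sums by multiplying the $L$-functions. For every isobaric sum $\Pi$ of members of $\fF(F)$, we have $\Lambda_{\Pi\times\widetilde\Pi}\geq0$ by \cite[Lemma~a]{HR}. Apply this to the sum of $a$ copies of $\tau[it]$ and $b$ copies of $\Pi$, and vary $a$, $b$, and $t$. This gives the known inequality
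\begin{equation}
\label{eqn:CS}
|\Lambda_{\tau\times\widetilde\Pi}(\ka)|^2\leq\Lambda_{\tau\times\widetilde\tau}(\ka)\,\Lambda_{\Pi\times\widetilde\Pi}(\ka).
\end{equation}

\begin{lemma}
\label{lem:hadamard}
Let $\rho$ run over the zeros and $p$ over the poles of $L(s)=L(s,\pi\times\pi')$.
\begin{enumerate}
\item[(a)] If $x\in[\frac12,3]$ is neither a zero nor a pole, then
\[
\re\frac{L'}{L}(x)=\sum_{\re\rho>0}\re\frac1{x-\rho}-\sum_p\re\frac1{x-p}+O(\log\fC_{\pi\times\pi'}).
\]
\item[(b)] We have $\sum_\rho|3-\rho|^{-2}\ll\log\fC_{\pi\times\pi'}$.
\item[(c)] If $1<x\leq3$, then $\sum_\ka|\Lambda_{\pi\times\pi'}(\ka)|\N\ka^{-x}\leq(x-1)^{-1}+O(\cL(\pi,\pi'))$.
\end{enumerate}
\end{lemma}

\begin{proof}
The gamma factor is a product of $m=nn'[F:\Q]\leq\log\fC_{\pi\times\pi'}$ terms $\Gamma_\R(s+\mu)$ with $\re\mu>-1$. Take real parts in the logarithmic derivative of the Hadamard product \cite[Theorem~5.6 and Proposition~5.7]{IK}, and use
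\[
\frac{\Gamma_\R'}{\Gamma_\R}(x+\mu)=-\frac1{x+\mu}+O(\log(3+|\mu|)).
\]
If $\re\mu\geq0$, then $1/(x+\mu)$ is bounded. The remaining points $-\mu$ are exactly the trivial zeros with positive real part. This proves (a).

By \eqref{eqn:coeff}, $(L'/L)(3)\ll m$. Also $\re(3-\rho)^{-1}\geq2|3-\rho|^{-2}$. Thus (a) bounds the part of the sum in (b) with $\re\rho>0$. The other zeros lie among the points $-\mu-2k$ with $k\geq0$, and contribute $O(m)$.

For (c), use \eqref{eqn:CS} and apply (a) to $L(s,\pi\times\widetilde\pi)$ and $L(s,\pi'\times\widetilde\pi')$, discarding the zeros by positivity.
\end{proof}

\subsection{Base change}
\label{sec:BC}

Let $K/k$ be a cyclic extension of number fields of prime degree. We use the following results of Arthur and Clozel \cite[Chapter~3, Theorems~4.2 and~5.1]{AC}.

Each $\tau\in\fF(k)$ has a base change $\tau_K$. It is the isobaric sum of the distinct Galois conjugates of some $\Sigma\in\fF(K)$, and every $\Sigma\in\fF(K)$ arises in this way. At every place, the parameter of $\tau_K$ is the restriction of that of $\tau$ (see also \cite[Lemma~VII.2.6]{HaTa}). Consequently, with $\eta$ running over the characters of $\mathrm{Gal}(K/k)$, we have $(\tau\otimes\eta)_K=\tau_K$ and
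\begin{equation}
\label{eqn:factor}
L(s,\tau_K\times\tau'_K)=\prod_\eta L(s,(\tau\otimes\eta)\times\tau').
\end{equation}
Iteration defines base change along a tower. An isobaric sum is determined by almost all of its Satake parameters \cite[Theorem~4.4]{JS}, so weak base changes are unique and transitive.

\section{Zero repulsion}
\label{sec:repulsion}

\begin{proposition}
\label{prop:repulsion}
Let $\pi',\pi_1,\pi_2\in\fF(F)$. For $i=1,2$, let $\beta_i=1-\delta_i\geq-2$ be a real zero of $L(s,\pi_i\times\pi')$, and suppose that $(\pi_1,\beta_1)\neq(\pi_2,\beta_2)$. Let $X\geq\log\fC_{\tau\times\widetilde\tau'}$ for all $\tau,\tau'\in\{\pi_1,\pi_2,\widetilde\pi'\}$. Then
\[
\delta_1X\geq c_5\exp(-c_6\delta_2X).
\]
\end{proposition}

\begin{proof}
Let $\Pi=\pi_1\boxplus\widetilde\pi'$ if $\pi_1\neq\widetilde\pi'$, and $\Pi=\pi_1$ otherwise.

\emph{Pairing poles with zeros.} Let $\tau\in\fF(F)$. The function $L(s,\tau\times\widetilde\Pi)$ has at most two poles, and they are simple. If $p=1+iu$ is a pole, then $\tau[iu]\in\{\pi_1,\widetilde\pi'\}$. Hence
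\[
L(p-\delta_1,\tau\times\widetilde\Pi)=L(\beta_1,\tau[iu]\times\widetilde\Pi)=0,
\]
because one factor is $L(\beta_1,\pi_1\times\pi')$ or $L(\beta_1,\widetilde\pi'\times\widetilde\pi_1)$. For each pole $p$, set aside one copy of the zero $p-\delta_1$, and call the remaining zeros \emph{free}. Doing this for each constituent $\tau$ of $\Pi$ defines the free zeros of $L(s,\Pi\times\widetilde\Pi)$.

We claim that $\beta_2$ is a free zero of $L(s,\pi_2\times\widetilde\Pi)$. It is a zero of the factor $L(s,\pi_2\times\pi')$. A copy of it is set aside only if $\beta_2=\beta_1$ and $\pi_2\in\{\pi_1,\widetilde\pi'\}$. Our hypothesis then forces $\pi_2=\widetilde\pi'\neq\pi_1$. In that case the other factor $L(s,\widetilde\pi'\times\widetilde\pi_1)$ supplies a second copy.

\emph{Power sums.} Put $z(s)=4/(3-s)^2$. For $k\geq1$ and $\Pi_1,\Pi_2\in\{\pi_2,\Pi\}$, differentiate the logarithm of the Hadamard product of $L(s,\Pi_1\times\widetilde\Pi_2)$ a total of $2k$ times at $s=3$. This gives
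\[
P_k(\Pi_1,\Pi_2):=\frac{4^k}{(2k-1)!}\sum_\ka\frac{\Lambda_{\Pi_1\times\widetilde\Pi_2}(\ka)(\log\N\ka)^{2k-1}}{\N\ka^3}=\sum_pz(p)^k-\sum_\rho z(\rho)^k.
\]
For $\re s\leq1$ we have $|z(s)|\leq1$ and $|\frac{d}{ds}z(s)^k|\leq k$. So each pole, together with its paired zero, contributes at most $k\delta_1$ in absolute value. Therefore
\begin{align*}
A_k&:=P_k(\Pi,\Pi)=e_k-a_k,&|e_k|&\leq4k\delta_1,\\
B_k&:=P_k(\pi_2,\pi_2)=1-b_k,\\
G_k&:=P_k(\pi_2,\Pi)=e_k'-g_k,&|e_k'|&\leq2k\delta_1.
\end{align*}
Here $a_k$ and $g_k$ are the sums of $z(\rho)^k$ over the free zeros of the corresponding functions, and $b_k$ is the sum over all zeros of $L(s,\pi_2\times\widetilde\pi_2)$. We have $A_k,B_k\geq0$, and \eqref{eqn:CS} gives $|G_k|^2\leq A_kB_k$. By Lemma~\ref{lem:hadamard}(b), there is $S\geq1$ with $S\asymp X$ that bounds $\sum_\rho|z(\rho)|$ for each of the three functions.

Let $r$ be the largest value of $|z(\rho)|$ on the free zeros of $L(s,\pi_2\times\widetilde\Pi)$. Since $\beta_2$ is free,
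\[
1>r\geq(1+\delta_2/2)^{-2}\geq\max\{e^{-\delta_2},4/25\}.
\]
In particular $1/r\leq7$ and $1/r^2\leq40$. Put $J=\lceil400S\rceil$. It suffices to prove that $\delta_1J^2r^{-2J}>S$. Suppose not. Then, with all sums over $1\leq k\leq J$,
\begin{equation}
\label{eqn:small}
\sum r^{-2k}|e_k|\leq4S,\qquad\sum r^{-k}|e_k'|\leq2S.
\end{equation}

\emph{The zeros of $L(s,\Pi\times\widetilde\Pi)$.} Let $r_1$ be the largest value of $|z(\rho)|$ on its free zeros. We claim that $r_1\leq r^2$. Since $A_k\geq0$,
\[
|a_k|\leq A_k+|e_k|\leq2|e_k|-\re a_k.
\]
If $r_1>r^2$, then \eqref{eqn:F2}, \eqref{eqn:F1}, and \eqref{eqn:small} give
\[
J/2-40S\leq\sum w_kr_1^{-k}|a_k|\leq8S+40S.
\]
This contradicts $J\geq400S$, and the claim follows.

\emph{Conclusion.} We may now apply \eqref{eqn:F1} to $a_k$ with radius $r^2$, and to $b_k$ with radius $1$. We obtain
\[
\sum w_kr^{-2k}A_k\leq44S,\qquad\sum w_kB_k\leq J/2+S\leq J.
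\]
By the Cauchy--Schwarz inequality, $\sum w_kr^{-k}|G_k|\leq\sqrt{44SJ}\leq J/3$. But \eqref{eqn:F2} and \eqref{eqn:small} show that the same sum is at least $J/2-7S-2S>J/3$. This contradiction completes the proof.
\end{proof}

\begin{corollary}
\label{cor:three}
Let $\pi'\in\fF(F)$.
\begin{enumerate}
\item[(a)] Let $\pi_1\neq\pi_2$ have the same rank and analytic conductor. If $\beta$ is a real zero of both $L(s,\pi_1\times\pi')$ and $L(s,\pi_2\times\pi')$, then $1-\beta\geq c_7/\cL(\pi_1,\pi')$.
\item[(b)] Every real zero $\beta$ of $L(s,\pi\times\pi')$ satisfies $1-\beta\geq\exp(-c_8\cL(\pi,\pi'))$.
\item[(c)] Let $0<\eta\leq1$. There is at most one pair $(\pi,\beta)\in\fF(F)\times\R$ such that $L(\beta,\pi\times\pi')=0$ and $1-\beta<c_9\eta^2\exp(-\eta\cL(\pi,\pi'))$.
\end{enumerate}
\end{corollary}

Parts (a) and (b) are versions with absolute constants of the Landau--Page lemma (compare \cite[Theorem~A]{HR}) and of Brumley's bound \cite{Brumley}. Part (c) is modelled on \cite{HT2,Tatuzawa}.

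\begin{proof}
We need only consider positive zeros. In (a), \eqref{eqn:BH} lets us take $X\asymp\cL(\pi_1,\pi')$, and $\delta_1=\delta_2$ then forces $\delta_1X\gg1$.

For (b), note that the archimedean parameters of $\widetilde\pi'\times\pi'$ contain the trivial representation. Hence $L(s,\widetilde\pi'\times\pi')$ has a trivial zero at $-2$. Take $(\pi_1,\beta_1)=(\pi,\beta)$, $(\pi_2,\beta_2)=(\widetilde\pi',-2)$, and $X\asymp\cL(\pi,\pi')$.

For (c), suppose that there are two such pairs $(\pi_i,1-\delta_i)$. Put $\cL_i=\cL(\pi_i,\pi')$ and $x_i=\eta\cL_i$, numbered so that $x_1\geq x_2$. By \eqref{eqn:BH} we may take $X\asymp\cL_1\cL_2$. Then
\[
\delta_2X\ll c_9x_1x_2e^{-x_2}\leq c_9x_1,\qquad\delta_1X\ll c_9x_1^2e^{-x_1}\ll c_9e^{-x_1/2}.
\]
This contradicts Proposition~\ref{prop:repulsion} if $c_9$ is small enough.
\end{proof}

\section{Proof of Theorem~\ref{thm:main} (nonvanishing)}

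\subsection{Small towers}
\label{sec:towers}

\begin{lemma}
\label{lem:tower}
Every solvable extension $E/k$ of number fields is contained in a tower $M/k$ with
\[
[M:k]\leq[E:k]^{13/4},\qquad\frac{\rd_M}{\rd_k}\leq\Big(\frac{\rd_E}{\rd_k}\Big)^4.
\]
The field $M$ is a tower over every field between $k$ and $M$.
\end{lemma}

\begin{proof}
The last assertion holds for any tower: taking the compositum with an intermediate field makes each step trivial or leaves it cyclic of prime degree.

For the rest, we induct on $[E:k]$, the case $E=k$ being trivial. Let $P/k$ be a minimal nontrivial subextension of $E/k$. Let $m$ be its degree, $K$ its normal closure, and $G=\mathrm{Gal}(K/k)$. Then $G$ is a primitive solvable permutation group of degree $m$. By the theorem of P\'alfy \cite{Palfy} and Wolf \cite{Wolf}, such a group has order at most $m^{13/4}$.

A primitive solvable group acts by affine maps on a vector space over a prime field. Hence a nonidentity element of $G$ fixes at most $m/2$ points, and a nontrivial subgroup has at most $3m/4$ orbits. Let $v$ be a finite place of $k$. Let $G^u$ be the upper ramification groups at a place above $v$, with $G^u$ the inertia group for $-1<u\leq0$. Let $o(u)$ be the number of orbits of $G^u$. The relative discriminant $\mathfrak{d}$ of an extension is the Artin conductor of its permutation representation \cite[Chapter~VI]{Serre}. Therefore
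\[
\frac{v(\mathfrak{d}_{K/k})}{[K:k]}=\int_{-1}^\infty\Big(1-\frac1{|G^u|}\Big)du\leq4\int_{-1}^\infty\Big(1-\frac{o(u)}m\Big)du=4\,\frac{v(\mathfrak{d}_{P/k})}{[P:k]}.
\]
It follows that $\rd_K/\rd_k\leq(\rd_P/\rd_k)^4$.

The extension $EK/K$ is solvable, of degree at most $[E:P]<[E:k]$. Its different divides that of $E/P$. Indeed, the latter is generated by the numbers $f'(\alpha)$, where $\alpha$ is an integral generator of $E/P$ with minimal polynomial $f$; each such $\alpha$ generates $EK/K$, and its minimal polynomial over $K$ divides $f$. Hence $\rd_{EK}/\rd_K\leq\rd_E/\rd_P$.

By induction, $EK$ lies in a tower $M/K$ with $[M:K]\leq[E:P]^{13/4}$ and $\rd_M/\rd_K\leq(\rd_E/\rd_P)^4$. The extension $K/k$ is Galois and solvable, so it is a tower. Multiplying the bounds for $M/K$ and $K/k$ proves the lemma.
\end{proof}

\subsection{One cyclic step}
\label{sec:cyclic}

In this subsection, $K/k$ is cyclic of prime degree $\ell$. The loss in the first lemma is additive, so it telescopes along a tower of any length.

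\begin{lemma}
\label{lem:h}
If $\Sigma\in\fF(K)$ lies over $\tau\in\fF(k)$, then
\[
h(\Sigma)\leq h(\tau)\leq h(\Sigma)+2\log(\rd_K/\rd_k).
\]
\end{lemma}

\begin{proof}
Galois conjugates have the same value of $h$. So $h(\Sigma)=h(\tau_K)$, where the right side is defined by the same formula. The archimedean places contribute equally to $h(\tau)$ and $h(\tau_K)$, and so do the finite places unramified in $K$.

Let $v$ ramify in $K$, with ramification break $b\geq0$. Then $v(\mathfrak{d}_{K/k})=(\ell-1)(1+b)$. Let $V$ be the parameter of $\tau_v$, and $V'$ its restriction to the Weil group $W'$ of the completion of $K$. We have $W'^{\psi(u)}=W^u\cap W'$, where the Herbrand function $\psi$ has slope $1$ on $[0,b]$ and slope $\ell$ afterwards. Also $W^u\subseteq W'$ for $u>b$ (see \cite[Chapter~IV]{Serre}). Thus \eqref{eqn:artin} gives
\[
a(V')=\codim(\ker N)^{I\cap W'}+\int_0^b\codim V^{W^u\cap W'}du+\ell\int_b^\infty\codim V^{W^u}du.
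\]
Comparing with $a(V)$ term by term, we find that
\[
0\leq a(V)-\frac{a(V')}\ell\leq n_\tau(1+b)\leq2n_\tau\frac{v(\mathfrak{d}_{K/k})}{\ell}.
\]
Multiply by $(\log\N v)/(n_\tau[k:\Q])$ and sum over the ramified $v$.
\end{proof}

\begin{lemma}
\label{lem:step}
Let $\Sigma'\in\fF(K)$ lie over $\tau'\in\fF(k)$, and let $0<\beta<1$.
\begin{enumerate}
\item[(a)] If $\tau\in\fF(k)$ and $L(\beta,\tau\times\tau')=0$, then $L(\beta,\Sigma\times\Sigma')=0$ for some $\Sigma$ lying over $\tau$.
\item[(b)] If $\Sigma\in\fF(K)$ and $L(\beta,\Sigma\times\Sigma')=0$, then $\Sigma$ lies over some $\tau\in\fF(k)$ with $L(\beta,\tau\times\tau')=0$.
\item[(c)] In either case, if $1-\beta<c_7/\cL(\Sigma,\Sigma')$, then $n_\Sigma/n_{\Sigma'}=n_\tau/n_{\tau'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
No Rankin--Selberg $L$-function has a pole at $\beta$. Also $L(s,\Sigma^g\times\Sigma'^g)=L(s,\Sigma\times\Sigma')$ for $g\in\mathrm{Gal}(K/k)$.

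(a) By \eqref{eqn:factor}, $L(\beta,\tau_K\times\tau_K')=0$. So the $L$-function of some pair of constituents vanishes at $\beta$. Conjugate this pair so that its second member is $\Sigma'$.

(b) Choose $\tau\in\fF(k)$ such that $\Sigma$ lies over $\tau$. The left side of \eqref{eqn:factor} vanishes at $\beta$, hence so does a factor on the right. Replace $\tau$ by the corresponding twist $\tau\otimes\eta$.

(c) If $g$ fixes $\Sigma'$, then $L(\beta,\Sigma^g\times\Sigma')=0$, and Corollary~\ref{cor:three}(a) forces $\Sigma^g=\Sigma$. The converse holds by symmetry. So $\Sigma$ and $\Sigma'$ have the same number $e$ of distinct conjugates. By Section~\ref{sec:BC}, $n_\tau=en_\Sigma$ and $n_{\tau'}=en_{\Sigma'}$.
\end{proof}

We record a consequence of Lemmas~\ref{lem:tower} and~\ref{lem:h}. If $F/F_0$ is solvable and $\pi'\in\fF(F)$ lies over $\pi_0$, then
\begin{equation}
\label{eqn:hclose}
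|h(\pi')-h(\pi_0)|\leq8\log\rd_F.
\end{equation}
Indeed, let $M$ be the tower attached to $F/F_0$, and let $\Sigma'$ be a constituent of $\pi'_M$. It is also a constituent of $(\pi_0)_M$. So both $h(\pi')$ and $h(\pi_0)$ lie between $h(\Sigma')$ and $h(\Sigma')+2\log\rd_M$.

\subsection{Proof of Theorem~\ref{thm:descent}}
\label{sec:descent}

Let $M$ be the tower given by Lemma~\ref{lem:tower} for $E/F_0$. It is a tower over each of $F_0$, $F$, and $E$, and $\rd_M\leq\rd_E^4$. Let $\Theta$ and $\chi$ be as in the definition of meeting, and choose a constituent $\Sigma'$ of $\Theta_M$. By transitivity of base change, $\Sigma'$ is a constituent of $\pi'_M$, and $\Sigma'\otimes\chi_M$ is a constituent of $(\pi_0)_M$.

We may therefore fix two chains of cuspidal representations, in which each member lies over the previous one along a cyclic step of prime degree. The first runs from $\pi'$ to $\Sigma'$ along $M/F$. The second runs from $\pi_0$ to $\Sigma'\otimes\chi_M$ along $M/F_0$.

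Starting from $(\pi,\pi')$, we construct a sequence of pairs whose $L$-functions all vanish at $\beta$.
\begin{enumerate}
\item Ascend the first chain by Lemma~\ref{lem:step}(a). This ends at a pair $(\Sigma,\Sigma')$ over $M$.
\item Replace this pair by $(\Sigma\otimes\overline\chi_M,\Sigma'\otimes\chi_M)$, which has the same $L$-function.
\item Descend the second chain by Lemma~\ref{lem:step}(b). This ends at a pair $(\tau,\pi_0)$ over $F_0$.
\end{enumerate}

\emph{Root conductors.} By Lemma~\ref{lem:h}, $h$ does not increase during the ascent, and every member of the second chain has $h\leq h(\pi_0)$. By Lemma~\ref{lem:twist},
\[
h(\Sigma\otimes\overline\chi_M)\leq h(\Sigma)+h(\Sigma')+h(\Sigma'\otimes\chi_M)\leq h(\pi)+h(\pi')+h(\pi_0).
\]
During the descent, the value of $h$ on the first member of the pair grows by at most $2\log\rd_M$ in total. Every field that occurs has root discriminant at most $\rd_M$. By \eqref{eqn:hR}, every representation $\xi$ in the sequence therefore satisfies
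\begin{equation}
\label{eqn:allR}
\log R_\xi\ll\log(RR_{\pi_0}).
\end{equation}

\emph{Ranks.} Call a pair $(\xi,\xi')$ in the sequence \emph{small} if $n_\xi+n_{\xi'}\leq(1+n/n')n'n_0$. By \eqref{eqn:allR}, a small pair satisfies
\[
\cL(\xi,\xi')\ll n'^2[M:F_0]\cL_0\leq n'^2[E:F_0]^{13/4}\cL_0.
\]
If $c_2$ is small enough, then \eqref{eqn:exceptional} gives $1-\beta<c_7/\cL(\xi,\xi')$. So by Lemma~\ref{lem:step}(c), a cyclic step preserves the ratio of the ranks whenever the pair over the larger field is small.

Ranks do not increase during the ascent. Hence all pairs there are small, and the ratio over $M$ is $n/n'$. During the descent the second member has rank at most $n_0$, so a pair with ratio $n/n'$ is small. By induction, the ratio stays equal to $n/n'$.

Thus $n_\tau=nn_0/n'$, and \eqref{eqn:allR} gives $\cL(\tau,\pi_0)\ll\cL_0$. \qed

\subsection{The zero-free interval}
\label{sec:nonvanish}

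\begin{proposition}
\label{prop:nonvanish}
Let $\pi_0\in\fF_{n_0}(F_0)$ and $0<\varepsilon\leq1$. There is a real number $\beta_0=\beta_0(\pi_0,\varepsilon)<1$ such that, for all $E,F,\pi,\pi'$ as in Theorem~\ref{thm:main}, every real zero $\beta\neq\beta_0$ of $L(s,\pi\times\pi')$ satisfies
\[
1-\beta\geq\frac{c_{10}\,\varepsilon^2}{(n_0\log\fC_{\pi_0})^2}\,\Delta.
\]
In particular, there is $c=c(\pi_0,\varepsilon)>0$ such that $L(\sigma,\pi\times\pi')\neq0$ for $\sigma\geq1-c\Delta$.
\end{proposition}

\begin{proof}
Put $\eta=\varepsilon/(2c_3n_0\log\fC_{\pi_0})\leq1$. Since $\log(RR_{\pi_0})\leq2\log R\,\log R_{\pi_0}$, we have
\begin{equation}
\label{eqn:eta}
\exp(\eta c_3\cL_0)\leq R^{\varepsilon(1+n/n')^2}.
\end{equation}
Apply Corollary~\ref{cor:three}(c) to $\pi_0$ and $\eta$. Let $\beta_0$ be the zero in the exceptional pair if there is one, and let $\beta_0=0$ otherwise.

Let $\beta\neq\beta_0$ be a real zero of $L(s,\pi\times\pi')$. If \eqref{eqn:exceptional} fails, then \eqref{eqn:eta} and the inequality $1/\cL_0\geq\eta e^{-\eta\cL_0}$ give $1-\beta\geq c_2\eta\Delta$. If \eqref{eqn:exceptional} holds, then Theorem~\ref{thm:descent} provides $\tau\in\fF(F_0)$ with $L(\beta,\tau\times\pi_0)=0$ and $\cL(\tau,\pi_0)\leq c_3\cL_0$. The pair $(\tau,\beta)$ is not the exceptional one, so
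\[
1-\beta\geq c_9\eta^2\exp(-\eta c_3\cL_0)\geq c_9\eta^2\Delta.
\]
This proves the first assertion. Since $\Delta\leq1$, the second follows once we also require $c<1-\beta_0$.
\end{proof}

\section{Finishing the proof of Theorem~\ref{thm:main}}
\label{sec:finish}

It remains to pass from zeros to values with absolute constants. The shape of the exponential factor below comes from X.~Li's upper bound \cite{Li}.

\begin{lemma}
\label{lem:lower}
Let $\pi,\pi'\in\fF(F)$. Write $L(s)=L(s,\pi\times\pi')$, $\cL=\cL(\pi,\pi')$, and $Y=\cL/\log\log(R_\pi R_{\pi'})$. If $0<\kappa\leq1/\cL$ and $L(s)\neq0$ for $|s-1|\leq2\kappa$, then
\[
|L(\sigma)|\geq\kappa e^{-c_1Y},\qquad\sigma\geq1-\kappa.
\]
If $L(s)$ is entire, then $|L(1)|\leq e^{c_1Y}$.
\end{lemma}

\begin{proof}
Note that $Y\gg1$ and $\cL\geq8$. For $x>1$, put
\[
H(x)=\sum_{\N\ka>1}\frac{|\Lambda_{\pi\times\pi'}(\ka)|}{\N\ka^x\log\N\ka}.
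\]
This function is decreasing, and it bounds the absolute value of $\log|L(x)|$.

Split the sum at $\N\ka=y:=\sqrt{\log(R_\pi R_{\pi'})}$. By \eqref{eqn:coeff}, the terms with $\N\ka\leq y$ contribute at most $nn'[F:\Q]y\ll Y$. At $x=1+1/\cL$, the other terms contribute $O(\cL/\log y)$ by Lemma~\ref{lem:hadamard}(c). Hence $H(1+1/\cL)\ll Y$. Integrating Lemma~\ref{lem:hadamard}(c) from $1+\kappa$ to $1+1/\cL$, we obtain
\[
H(1+\kappa)\leq\log(1/\kappa)+O(Y).
\]
This proves the lower bound for $\sigma\geq1+\kappa$.

Now let $|x-1|\leq\kappa$. Every zero satisfies $|\rho-1|>2\kappa$, so $|x-\rho|\geq\frac13|1+\kappa-\rho|$. By Lemma~\ref{lem:hadamard}(a) and (c),
\[
\sum_{\re\rho>0}\re\frac1{x-\rho}\leq9\sum_{\re\rho>0}\re\frac1{1+\kappa-\rho}\ll\frac1\kappa.
\]
Let $L^*(s)=(s-p)L(s)$ if there is a pole $p$, and $L^*=L$ otherwise. Lemma~\ref{lem:hadamard}(a) shows that $\frac{d}{dx}\log|L^*(x)|\leq O(1/\kappa)$. Hence $|L^*(\sigma)|\gg|L^*(1+\kappa)|$ for $|\sigma-1|\leq\kappa$. Since $|\sigma-p|\leq|1+\kappa-p|$, it follows that $|L(\sigma)|\gg|L(1+\kappa)|$. This completes the lower bound.

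If $L$ is entire, then Lemma~\ref{lem:hadamard}(a) gives $\frac{d}{dx}\log|L(x)|\geq-O(\cL)$ on $[1,3]$. Thus $|L(1)|\ll|L(1+1/\cL)|\leq e^{O(Y)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $|t|\leq1$, then $R_{\pi[it]}\leq R_\pi^2$. Apply Proposition~\ref{prop:nonvanish} to $\pi[it]$, with $\varepsilon/2$ in place of $\varepsilon$. This gives $c'=c'(\pi_0,\varepsilon)>0$ such that
\[
L(\sigma+it,\pi\times\pi')\neq0,\qquad\sigma\geq1-c'\Delta,\quad|t|\leq1.
\]
By \eqref{eqn:Delta}, $\cL(\pi,\pi')\leq[F_0:\Q]/(\varepsilon\Delta)$. So Lemma~\ref{lem:lower} applies with $\kappa=c\Delta$, where $c=\min\{c'/2,\varepsilon/[F_0:\Q]\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:standard}]
Let $\pi_0$ and $\pi'$ be the trivial characters of $F_0$ and $F$, and let $E=F$. Then $R_{\pi'}=3\,\rd_F\leq R_\pi$, so $R\leq R_\pi^3$. Apply Theorem~\ref{thm:main} with $\varepsilon/24$ in place of $\varepsilon$. Since $(n+1)^2\leq4n^2$, we get
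\[
\Delta\geq[F:F_0]^{-13/4}\,\fC_\pi^{-\varepsilon n/(2[F:\Q])}.
\]
For $x\geq9$ we have $c_1\log x/\log\log x\leq(\varepsilon/16)\log x+O_\varepsilon(1)$. Therefore
\[
\frac{c_1\cL(\pi,\pi')}{\log\log(R_\pi R_{\pi'})}\leq\frac{\varepsilon n}2\log\fC_\pi+O_\varepsilon(n^2[F:\Q]).
\]
The theorem follows after decreasing $c$.
\end{proof}

\end{document}
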